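\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Simplicity of the Energy Levels of Generic Molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study eigenvalue multiplicities for molecular Schr\"odinger operators with point nuclei. For one electron and any three or more prescribed positive nuclear charges, we prove that all eigenvalues are simple for almost every position of the nuclei. For four or more nuclei with generic charges and positions, we prove that the one-electron eigenvalues are rationally independent, and that the two-electron Hamiltonian, with its full Coulomb repulsion, has simple discrete spectrum. For these systems, this confirms the prediction of von Neumann and Wigner that degeneracies are exceptional. Only the finitely many nuclear parameters are varied.
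\end{abstract}

\maketitle

\section{Introduction}

Molecular spectroscopy and reaction dynamics both start from the energy levels of electrons in the field of clamped nuclei. For one electron, these are the eigenvalues on $L^2(\R^3)$ of
\begin{equation}\label{eq:h}
h(Z,R)=-\Delta-U,\qquad U(x)=\sum_{a=1}^M\frac{Z_a}{|x-R_a|},\qquad\text{where:}
\end{equation}
\begin{itemize}
\item $Z=(Z_1,\dots,Z_M)\in(0,\infty)^M$ lists the charges of the $M$ nuclei;
\item $R=(R_1,\dots,R_M)\in\R^{3M}$ lists their positions.
\end{itemize}
For two electrons, they are the eigenvalues on $L^2(\R^6)$ of
\begin{equation}\label{eq:H}
H(Z,R)=h(Z,R)\otimes 1+1\otimes h(Z,R)+\frac{1}{|x_1-x_2|}.
\end{equation}
The operator $h(Z,R)$ has essential spectrum $[0,\infty)$. Its eigenvalues, repeated with multiplicity, form an infinite negative sequence $e_1\le e_2\le\cdots$. The operator $H(Z,R)$ has essential spectrum $[e_1,\infty)$, with infinitely many eigenvalues below $e_1$ when the total charge exceeds $1$; see \cite[\S XIII.3, \S XIII.5]{RS}.

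As functions of $R$, these eigenvalues determine the \emph{potential energy surfaces} of Born--Oppenheimer theory. That theory takes its usual form where they are simple. In 1929, von Neumann and Wigner \cite{vNW} argued, by counting parameters, that degeneracies not forced by symmetry are exceptional. Their count concerns generic matrices, and Coulomb operators need not obey it. The hydrogen levels have multiplicity $n^2$, more than rotations require, and levels of $\mathrm{H}_2^+$ with the same symmetry do cross \cite{Hat}. So the most basic form of the prediction needs a proof: \emph{does a generic molecule have simple spectrum?} As far as we know, this has been open even for one electron.

Generic simplicity is usually established in one of two ways:
\begin{itemize}
\item[(a)] splitting a multiple eigenvalue with a perturbation taken from an infinite-dimensional space;
\item[(b)] deforming analytically, through operators with compact resolvent, to a model with simple spectrum.
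\end{itemize}
A molecule has finitely many parameters, which rules out (a). For (b), the resolvent is not compact, so an eigenvalue may be lost in the continuum on the way. Moreover, the natural model is the hydrogen atom, whose multiplicities are unbounded. We overcome both obstacles to (b).

\subsection{Main results}
Our first result comes with an explicit condition on the shape of the molecule.

\begin{definition}\label{def:1}
Let $\cZ=\sum_aZ_a$, let $\bar R=\cZ^{-1}\sum_aZ_aR_a$ be the center of charge, and let $t_1\ge t_2\ge t_3\ge0$ be the eigenvalues of
\[
T=\sum_{a=1}^MZ_a(R_a-\bar R)(R_a-\bar R)^\top .
\]
When $t_1>t_3$, the \emph{asymmetry} of $(Z,R)$ is $\eta=(t_2-t_3)/(t_1-t_3)\in[0,1]$.
\end{definition}

We say that a property holds for \emph{generic} parameters if it holds on a dense $G_\delta$ set whose complement has Lebesgue measure zero.

\begin{theorem}\label{thm:1}
Let $M\ge3$ and fix any $Z\in(0,\infty)^M$.
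\begin{enumerate}
\item[(i)] Suppose that the asymmetry of $(Z,R)$ is transcendental. Then for each $k$, the set of $s>0$ with $e_k(Z,sR)=e_{k+1}(Z,sR)$ meets every bounded interval in a finite set. In particular, all eigenvalues of $h(Z,sR)$ are simple for all but countably many $s>0$.
\item[(ii)] For generic $R\in\R^{3M}$, all eigenvalues of $h(Z,R)$ are simple.
\end{enumerate}
\end{theorem}

The condition $M\ge3$ is necessary, since one or two nuclei are invariant under rotations about an axis and under reflections in planes containing it. The charges are arbitrary, so Theorem \ref{thm:1} applies to integer charges, for instance to $\mathrm{H}_3^{2+}$. Part (i) also covers symmetric shapes. For four equal charges at the corners of a rectangle with sides $a>b$, one has $\eta=b^2/a^2$.

If the charges may vary too, more is true.

\begin{theorem}\label{thm:2}
Let $M\ge4$. For generic $(Z,R)$, the numbers $e_1,e_2,\dots$ are linearly independent over $\mathbb{Q}$.
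\end{theorem}

\begin{theorem}\label{thm:3}
Let $M\ge4$. For generic $(Z,R)$, every eigenvalue of $H(Z,R)$ below the essential spectrum is simple.
\end{theorem}

Theorem \ref{thm:3} is stated on all of $L^2(\R^6)$, so each eigenfunction is either symmetric or antisymmetric. Once spin is included, every discrete level is therefore exactly one singlet or exactly one triplet.

\subsection{Proofs}
By scaling, $h(Z,sR)$ is unitarily equivalent to $s^{-2}(-\Delta-sU)$, so the size of a molecule acts as a coupling constant. The proof of Theorem \ref{thm:1} has four steps.
\begin{itemize}
\item[\textbf{1.}] If degeneracies accumulate at some $s>0$, then two analytic eigenvalue branches coincide on an interval (Lemma \ref{lem:systems}).
\item[\textbf{2.}] These branches cannot reach the continuum as $s$ decreases to $0$. This follows from a bound on the kinetic energy of an eigenfunction by its binding energy, which is uniform up to the threshold and through collisions of nuclei (Lemma \ref{lem:threshold}).
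\item[\textbf{3.}] At $s=0$ the nuclei merge into the \emph{united atom}. Its $n$-th level splits at order $s^2$ according to a direct sum of $n$ asymmetric top Hamiltonians, one for each angular momentum (Lemma \ref{lem:united}).
\item[\textbf{4.}] This direct sum has simple spectrum for every $n$ (Lemma \ref{lem:top}). The main point is that different summands share no eigenvalue, which we reduce to a Diophantine problem.
\end{itemize}
Theorem \ref{thm:2} follows by turning off one nuclear charge, and Theorem \ref{thm:3} by turning off the repulsion.

\subsection{Relation to existing work}
Method (a) goes back to Albert \cite{Alb} and Uhlenbeck \cite{Uhl}; see \cite{CH,MS} for recent abstract and equivariant versions. These works perturb by arbitrary potentials or metrics, so they do not apply to the family \eqref{eq:h}. The closest results to ours are those of Hillairet--Judge \cite{HJ09,HJ11}, who proved generic simplicity for the finite-dimensional families of polygons and triangles by following analytic branches. The passage from small to generic coupling is used for periodic operators in \cite{FW}, and \cite{DL} formulates it for families of type (A) with compact resolvent. In \S\ref{sec:2} we adapt this to eigenvalues below a threshold. For domains, Privat--Sigalotti \cite{PS} derived rational independence of eigenvalues from linear independence of squared eigenfunctions, and we use the same mechanism for Theorem \ref{thm:2}.

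For molecules, the ground state is simple by positivity. Hagedorn \cite{Hag} classified generic crossings and described propagation through them, taking non-degeneracy conditions as hypotheses. The status of the non-crossing rule is discussed in \cite{NB,Fer}, and \cite{Ghe} points out the lack of a general theory of when crossings occur.

Expansions near the united atom are classical \cite{Bin,BBS,Kla}, as is the spectrum of a single asymmetric top \cite{KHC}. We claim no novelty for the second order formula behind Lemma \ref{lem:united} or for Lemma \ref{lem:A1}, and we include proofs for completeness. For related low energy estimates with attractive long-range potentials, see \cite{FS}.

\subsection{Future directions}
Three questions are not settled here. First, von Neumann and Wigner also predict that accidental degeneracies have codimension two; we prove only that they form a meager null set. Second, Theorem \ref{thm:3} does not cover three nuclei or prescribed charges. Third, for three or more electrons the ionization threshold depends on the strength of the repulsion, so the monotonicity argument of \S\ref{sec:4.3} no longer keeps a branch out of the continuum.

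\section{Eigenvalue branches below a threshold}\label{sec:2}

\subsection{Local theory}
Let $P_0$ be self-adjoint and bounded below, and let $W$ be symmetric and $P_0$-bounded with relative bound zero. Then $P_z=P_0+zW$ is a self-adjoint holomorphic family of type (A). Throughout this section we assume that, for some $\Sigma\in\R$,
\[
\sigma_{\mathrm{ess}}(P_z)\subset[\Sigma,\infty)\qquad\text{for all }z\ge0.
\]
We write $\mu_1(z)\le\mu_2(z)\le\cdots$ for the min-max values of $P_z$. They are continuous in $z$.

We use the following form of the theorem of Rellich and Kato \cite[\S\S VII.1--VII.3]{Kat}.

\begin{proposition}\label{prop:RK}
Let $z_0\ge0$ and let $b<\Sigma$ lie outside the spectrum of $P_{z_0}$. On an open interval around $z_0$, there are real-analytic functions $\nu_1,\dots,\nu_q$ that list the spectrum of $P_z$ below $b$ with multiplicity. They have analytic orthonormal eigenvectors $\phi_1,\dots,\phi_q$, and $\nu_i'=\langle\phi_i,W\phi_i\rangle$. The derivatives at $z_0$ of those $\nu_i$ that pass through a given eigenvalue are the eigenvalues of the compression of $W$ to its eigenspace.
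\end{proposition}

\subsection{Continuation of branches}

\begin{definition}
A \emph{system of branches} on an open interval $I$ is a tuple of real-analytic functions $\lambda_1,\dots,\lambda_p:I\to(-\infty,\Sigma)$ such that, for each $z\in I$, the operator $P_z$ has $p$ orthonormal eigenvectors with eigenvalues $\lambda_1(z),\dots,\lambda_p(z)$.
\end{definition}

\begin{lemma}\label{lem:systems}
\begin{enumerate}
\item Let $(\lambda_i)$ be a system of branches on $I$. Let $z_0\ge0$ be a point of $\bar I$ with $\limsup_{z\to z_0}\lambda_i(z)<\Sigma$ for all $i$. Then near $z_0$ the $\lambda_i$ coincide with $p$ of the functions $\nu_1,\dots,\nu_q$, with distinct indices. In particular the system extends across $z_0$.
\item Let $c\in\R^p$, let $k_1,\dots,k_p$ be distinct, and set
\[
S=\Big\{z\ge0:\ \mu_{k_i}(z)<\Sigma\text{ for all }i,\quad \sum_ic_i\mu_{k_i}(z)=0\Big\}.
\]
If some $z_0\in S$ is an accumulation point of $S$, then there is a system of branches near $z_0$ with $\sum_ic_i\lambda_i\equiv0$. Such a point $z_0>0$ exists whenever $S$ is uncountable.
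\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Proposition \ref{prop:RK} with $b$ larger than all the upper limits. For each $z\in I$ near $z_0$ there is an injection $\iota:\{1,\dots,p\}\to\{1,\dots,q\}$ with $\lambda_i(z)=\nu_{\iota(i)}(z)$ for all $i$. There are finitely many injections, so one of them works for uncountably many $z$. By analyticity it works for all $z\in I$ near $z_0$.

(2) Apply Proposition \ref{prop:RK} with $b>\max_i\mu_{k_i}(z_0)$. One injection $\iota$ satisfies $\mu_{k_i}=\nu_{\iota(i)}$ along a sequence in $S\setminus\{z_0\}$ that tends to $z_0$. Then $\sum_ic_i\nu_{\iota(i)}$ vanishes identically, and we take $\lambda_i=\nu_{\iota(i)}$. The last claim holds because a subset of $\R$ has only countably many isolated points.
\end{proof}

A linear relation among the branches of a system is preserved when the system is extended, by analyticity.

\section{Coulomb Hamiltonians: General Theory}\label{sec:3}

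\subsection{Basic properties}
In this section we allow nuclei to coincide and charges to vanish, as long as $\cZ>0$. Hardy's inequality reads
\begin{equation}\label{eq:hardy}
\int\frac{|\psi|^2}{|x-y|^2}\,dx\le4\|\nabla\psi\|^2,\qquad y\in\R^3.
\end{equation}
Since $\big||x-y|^{-1}-|x-y'|^{-1}\big|\le|y-y'|\,|x-y|^{-1}|x-y'|^{-1}$, it shows that the quadratic forms of \eqref{eq:h} and \eqref{eq:H} depend continuously on $(Z,R)$, in the norm of forms on $H^1$. Hence their min-max values are continuous.

Let $h(Z,R)\psi=E\psi$ with $E<0$ and $\psi\ne0$. We may take $\psi$ real. It is bounded, and it is real-analytic away from the nuclei. Its rate of decay is known exactly:
\begin{equation}\label{eq:decay}
e^{a|x|}\psi\in L^2\ \text{ for }a<\sqrt{|E|},\qquad e^{a|x|}\psi\notin L^2\ \text{ for }a>\sqrt{|E|}.
\end{equation}
The upper bound is \cite[Theorem XIII.39]{RS}. The lower bound is due to Froese, Herbst, M.~Hoffmann-Ostenhof and T.~Hoffmann-Ostenhof \cite{FHHH1,FHHH2}. It holds for solutions outside a ball that do not have bounded support, whenever the potential is real and $o(|x|^{-1/2})$.

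Multiply the eigenvalue equation by $\psi$ and by $x\cdot\nabla\psi+\frac32\psi$, and integrate by parts. This is allowed because $\psi$ is bounded, decays exponentially in $H^2$, and $U\in W^{1,1}_{\mathrm{loc}}$. We obtain the energy identity and the virial identity $2\|\nabla\psi\|^2=-\int(x\cdot\nabla U)\psi^2$. Now
\[
-x\cdot\nabla U=U+F,\qquad F(x)=\sum_aZ_a\frac{R_a\cdot(x-R_a)}{|x-R_a|^3},
\]
so the two identities can be written as
\begin{equation}\label{eq:virial}
\int U\psi^2=\|\nabla\psi\|^2+|E|\,\|\psi\|^2,\qquad \int F\psi^2=\|\nabla\psi\|^2-|E|\,\|\psi\|^2 .
\end{equation}

\subsection{Strategy}
The proofs of the theorems rest on three lemmas. The first keeps eigenvalue branches away from the continuum.

\begin{lemma}\label{lem:threshold}
Let $K$ be a compact set of pairs $(Z,R)$ with $Z_a\ge0$ and $\cZ>0$. There is $C>0$ such that, if $(Z,R)\in K$ and $h(Z,R)\psi=E\psi$ with $E<0$, then
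\[
\|\nabla\psi\|^2\le C|E|\,\|\psi\|^2 .
\]
\end{lemma}

The other two concern the united atom. Let $\cY_l$ be the space of spherical harmonics of degree $l$, and let $L_1,L_2,L_3$ be the angular momentum operators. For $t\in\R^3$, define operators $A_l(t)$ on $\cY_l$ by $A_0(t)=\frac13(t_1+t_2+t_3)$ and, for $l\ge1$,
\begin{equation}\label{eq:Al}
A_l(t)=\frac{\gamma_l}{J}\sum_{i=1}^3t_i\,(3L_i^2-J),\qquad J=l(l+1),\qquad\gamma_l=\frac1{(2l-1)(2l+1)(2l+3)}.
\end{equation}

\begin{lemma}\label{lem:united}
Let $t=(t_1,t_2,t_3)$ be as in Definition \ref{def:1}. Suppose that, for some $s_j\downarrow0$, the operator $h(Z,s_jR)$ has a multiple eigenvalue $E_j$, and that $E_j\to E_0<0$. Then $A_0(t)\oplus\cdots\oplus A_{n-1}(t)$ has a multiple eigenvalue for some $n$.
\end{lemma}

\begin{lemma}\label{lem:top}
Let $t_1>t_2>t_3\ge0$, with $(t_2-t_3)/(t_1-t_3)$ transcendental. Then $A_0(t)\oplus\cdots\oplus A_{n-1}(t)$ has simple spectrum for every $n$.
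\end{lemma}

We prove the first two lemmas now. Lemma \ref{lem:top} is purely algebraic and is proved in Appendix \ref{app}.

\subsection{Proofs of Lemmas \ref{lem:threshold} and \ref{lem:united}}
We start by excluding solutions at zero energy.

\begin{lemma}\label{lem:zero}
If $\psi\in H^1_{\mathrm{loc}}(\R^3)$ satisfies $-\Delta\psi=U\psi$ and $\int U|\psi|^2<\infty$, then $\psi=0$.
\end{lemma}

\begin{proof}
We use the Kustaanheimo--Stiefel map \cite{KS}
\[
\Theta:\mathbb{C}^2\to\R\times\mathbb{C},\qquad\Theta(y_1,y_2)=(|y_1|^2-|y_2|^2,\ 2y_1\bar y_2).
\]
It satisfies
\[
|\Theta(y)|=|y|^2,\qquad\Delta(f\circ\Theta)=4|y|^2(\Delta f)\circ\Theta,\qquad\int_{\R^4}f\circ\Theta\,dy=\frac\pi4\int_{\R^3}\frac{f}{|x|}\,dx.
\]
Since $U=\cZ|x|^{-1}+O(|x|^{-2})$, the function $w=\psi\circ\Theta$ is smooth and square integrable outside a ball of $\R^4$. There it solves
\[
-\Delta w=\big(4\cZ+O(|y|^{-2})\big)w .
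\]
By Kato's theorem \cite{Kat59}, a square integrable solution of $-\Delta w=(k^2+o(|y|^{-1}))w$ outside a ball, with $k>0$, vanishes for large $|y|$. Thus $\psi$ vanishes near infinity. As $\psi$ is real-analytic on the connected set $\R^3\setminus\{R_1,\dots,R_M\}$, it is zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:threshold}]
Suppose the lemma fails. Then there are pairs $(Z^j,R^j)\to(Z,R)$ in $K$, with associated functions $U_j$ and $F_j$, and real eigenfunctions $\psi_j$ with
\[
\|\nabla\psi_j\|=1,\qquad\delta_j:=|E_j|\,\|\psi_j\|^2\to0 .
\]
By \eqref{eq:virial}, for large $j$,
\begin{equation}\label{eq:contra}
\int U_j\psi_j^2\le2,\qquad\int F_j\psi_j^2=1-\delta_j .
\end{equation}

The $\psi_j$ are bounded in $L^6$, by Sobolev's inequality. After passing to a subsequence, they converge to some $\psi$ weakly in $H^1_{\mathrm{loc}}$, strongly in $L^2_{\mathrm{loc}}$, and almost everywhere. The $E_j$ are bounded, so $\|E_j\psi_j\|^2=|E_j|\delta_j\to0$. Also $U_j\to U$ in $L^2_{\mathrm{loc}}$ and almost everywhere. Hence $-\Delta\psi=U\psi$, and $\int U\psi^2\le2$ by Fatou's lemma. Lemma \ref{lem:zero} gives $\psi=0$.

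Let $\rho_0$ bound all $|R^j_a|$, and let $\rho>2\rho_0$. For $|x|\ge\rho$ we have $|F_j|\le(2\rho_0/\rho)U_j$, so
\[
\int_{|x|\ge\rho}|F_j|\psi_j^2\le4\rho_0/\rho .
\]
Let $\chi\in C_c^\infty(\R^3;[0,1])$ equal $1$ for $|x|\le\rho$. Testing the eigenvalue equation against $\chi^2\psi_j$ gives
\[
\|\nabla(\chi\psi_j)\|^2=\int(U_j+E_j)\chi^2\psi_j^2+\int|\nabla\chi|^2\psi_j^2\le\|U_j\psi_j\|\,\|\chi\psi_j\|+\int|\nabla\chi|^2\psi_j^2 .
\]
The right side tends to $0$, because $\|U_j\psi_j\|$ is bounded by \eqref{eq:hardy} and $\psi_j\to0$ in $L^2_{\mathrm{loc}}$. Applying \eqref{eq:hardy} to $\chi\psi_j$, we get $\int_{|x|\le\rho}|F_j|\psi_j^2\to0$. For $\rho>4\rho_0$, these two bounds contradict \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:united}]
After a rigid motion, $\bar R=0$ and $T=\operatorname{diag}(t_1,t_2,t_3)$. Write
\[
h(Z,sR)=h_0+D_s,\qquad h_0=-\Delta-\frac{\cZ}{|x|},\qquad D_s(x)=\sum_aZ_a\Big(\frac1{|x|}-\frac1{|x-sR_a|}\Big).
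\]
Since $\bar R=0$, we have $D_1=O(|x|^{-3})$ at infinity, so $D_1\in L^p$ for $1<p<3$. Moreover $D_s(x)=s^{-1}D_1(x/s)$. Therefore
\begin{equation}\label{eq:Ds}
\|D_s\|_{L^{3/2}}=O(s),\qquad\|D_s\|_{L^{6/5}}=O(s^{3/2}).
\end{equation}
By continuity of the min-max values, $E_0$ is an eigenvalue of $h_0$. So $E_0=-\kappa^2$ with $\kappa=\cZ/(2n)$ for some $n\ge1$. Its eigenspace is
\[
\cE=\bigoplus_{l=0}^{n-1}f_{nl}\otimes\cY_l,\qquad f_{nl}(r)=c_{nl}\,r^le^{-\kappa r}\mathrm{L}^{(2l+1)}_{n-l-1}(2\kappa r),
\]
where $\mathrm{L}$ denotes Laguerre polynomials and $\int_0^\infty f_{nl}^2\,r^2dr=1$. The functions in $\cE$ are bounded, Lipschitz and exponentially decaying.

\emph{(1) The first order term.} For real $\chi,\phi\in\cE$, the potential $\Phi=(\chi\phi)*|x|^{-1}$ is of class $C^2$. Taylor's formula and $\bar R=0$ give
\[
\langle\chi,D_s\phi\rangle=\sum_aZ_a\big(\Phi(0)-\Phi(sR_a)\big)=s^2\langle\chi,Q\phi\rangle+o(s^2),
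\]
where $Q$ is the symmetric operator on $\cE$ defined by $\langle\chi,Q\phi\rangle=-\frac12\sum_it_i\,\partial_i^2\Phi(0)$. With $\omega=x/|x|$, the usual formula for second derivatives of a Newtonian potential yields
\begin{equation}\label{eq:Q}
\langle\chi,Q\phi\rangle=\frac{2\pi}3(t_1+t_2+t_3)\chi(0)\phi(0)-\frac12\sum_it_i\ \mathrm{p.v.}\!\int\frac{3\omega_i^2-1}{|x|^3}\,\chi\phi\,dx .
\end{equation}

\emph{(2) Computation of $Q$.} The first term in \eqref{eq:Q} involves only $l=0$. The factor $3\omega_i^2-1$ is a spherical harmonic of degree $2$, so it couples $\cY_l$ only to $\cY_l$ and $\cY_{l\pm2}$, and it does not couple $\cY_0$ to itself. The coupling of $l$ to $l+2$ vanishes, as observed in \cite{PSt}. Indeed, its radial factor is
\[
\int_0^\infty f_{nl}f_{n,l+2}\,\frac{dr}r=c\int_0^\infty\mathrm{L}^{(2l+1)}_{n-l-1}(u)\,\mathrm{L}^{(2l+5)}_{n-l-3}(u)\,u^{2l+1}e^{-u}\,du,
\]
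and $\mathrm{L}^{(2l+1)}_{n-l-1}$ is orthogonal to polynomials of lower degree for this weight.

For the diagonal blocks we use the standard values \cite{BS}
\[
f_{n0}(0)^2=4\kappa^3,\qquad\int_0^\infty f_{nl}^2\,\frac{dr}r=\frac{2\kappa^3}{l(l+1)(2l+1)}\quad(l\ge1).
\]
We also use that the compression of $3\omega_i^2-1$ to $\cY_l$ equals
\[
\frac{2\,(J-3L_i^2)}{(2l-1)(2l+3)},
\]
which is the usual formula for the mean of $\cos^2\theta$ in an eigenstate of $L_i$. Inserting these in \eqref{eq:Q} gives
\[
Q=2\kappa^3\,\big(A_0(t)\oplus\cdots\oplus A_{n-1}(t)\big).
\]

\emph{(3) Reduction to $\cE$.} Let $\psi$ be a unit eigenfunction of $h_0+D_s$ with eigenvalue $E$, where $(s,E)=(s_j,E_j)$. Write $\psi=\phi+\phi^\perp$ with $\phi\in\cE$ and $\phi^\perp\perp\cE$. The reduced resolvent $G$ of $h_0$ at $E_0$ is bounded from $H^{-1}$ to $H^1$, and
\[
\phi^\perp=G\big(-D_s\phi-D_s\phi^\perp+(E-E_0)\phi^\perp\big).
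\]
By \eqref{eq:Ds} and Sobolev's inequality, $\|D_s\|_{H^1\to H^{-1}}=O(s)$, and $\|D_s\chi\|_{H^{-1}}\le Cs^{3/2}\|\chi\|$ for $\chi\in\cE$. Hence $\|\phi^\perp\|_{H^1}=O(s^{3/2})$. Testing the eigenvalue equation against $\chi\in\cE$ gives
\[
(E-E_0)\langle\chi,\phi\rangle=\langle\chi,D_s\phi\rangle+\langle D_s\chi,\phi^\perp\rangle=s^2\langle\chi,Q\phi\rangle+o(s^2)\|\chi\| .
\]
Thus $(Q-b_j)\phi\to0$ with $b_j=(E_j-E_0)/s_j^2$, and $\|\phi\|\to1$. In particular the $b_j$ are bounded.

Apply this to two orthonormal eigenfunctions for $E_j$ and pass to a subsequence. In the limit we obtain two orthonormal eigenvectors of $Q$ with the same eigenvalue.
\end{proof}

\section{Generic Molecules}

\subsection{Proof of Theorem \ref{thm:1}}
We apply \S\ref{sec:2} to $P_s=-\Delta-sU$ with $\Sigma=0$, where $U$ is the potential of $(Z,R)$. For $s>0$, the change of variables $x\mapsto sx$ shows that $P_s$ is unitarily equivalent to $s^2h(Z,sR)$.

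\emph{(1) Branches stay below the continuum.} Let $\lambda$ be a branch of $P_s$ on a subinterval of $(0,s_1)$, and put $E(s)=s^{-2}\lambda(s)$. Let $U_s$ and $F_s$ be the functions associated with $(Z,sR)$. By Lemma \ref{lem:systems}(1) and Proposition \ref{prop:RK}, we have $s^{-1}\lambda'(s)=-\int U_s|\psi|^2$ for some unit eigenfunction $\psi$ of $h(Z,sR)$ with eigenvalue $E(s)$. Using \eqref{eq:virial},
\[
sE'=2|E|-\int U_s|\psi|^2=|E|-\|\nabla\psi\|^2=-\int F_s|\psi|^2 .
\]
Now $|F_s|\le s\sum_aZ_a|R_a|\,|x-sR_a|^{-2}$. We apply \eqref{eq:hardy}, and then Lemma \ref{lem:threshold} with $K=\{(Z,sR):0\le s\le s_1\}$. This gives
\[
|E'|\le4\Big(\sum_aZ_a|R_a|\Big)\|\nabla\psi\|^2\le C|E| .
\]
So $\log|E|$ is Lipschitz, with a constant independent of the subinterval. By Lemma \ref{lem:systems}(1), every system of branches defined near some $s_0>0$ extends to $(0,s_0]$. Moreover, each $E(s)$ has a negative limit as $s\downarrow0$.

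\emph{(2) Proof of (i).} By Lemmas \ref{lem:united} and \ref{lem:top}, there is no sequence of multiple eigenvalues of $h(Z,s_jR)$ with $s_j\downarrow0$ and a negative limit.

Let $S_k=\{s>0:e_k(Z,sR)=e_{k+1}(Z,sR)\}$, which is closed in $(0,\infty)$. Since $e_k(Z,sR)\to e_k(Z,0)<0$ as $s\downarrow0$, the set $S_k$ does not accumulate at $0$. Suppose it accumulates at some $s_0>0$. Lemma \ref{lem:systems}(2), with $c=(1,-1)$, gives a system of two identical branches near $s_0$. By step (1), it extends to $(0,s_0]$ and produces multiple eigenvalues $E(s)$ with a negative limit. This is impossible, and (i) follows.

\emph{(3) Proof of (ii).} For $c\in\R$, consider
\[
\prod_{\pi\in\mathfrak S_3}\big(t_{\pi(2)}-t_{\pi(3)}-c\,(t_{\pi(1)}-t_{\pi(3)})\big).
\]
It is symmetric in the eigenvalues of $T$, so it is a polynomial in $R$. It vanishes when $\eta=c$ and when $\eta$ is undefined.

This polynomial is not zero. Indeed, each factor is a nonzero linear form whose coefficients sum to zero, so it does not vanish identically on $\{t_3=0\}$. Since $M\ge3$, stretching a planar, non-collinear configuration along its principal axes produces every triple $(t_1,t_2,0)$ with $t_1,t_2>0$.

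Letting $c$ range over the real algebraic numbers, we see that $\eta$ is transcendental for almost every $R$. The set of $R$ for which $h(Z,R)$ has a multiple eigenvalue is an $F_\sigma$, by continuity of the $e_k$. By (i), it meets almost every ray from the origin in a countable set, so it is a null set. Its complement is a $G_\delta$ of full measure, and hence dense. \qed

\subsection{Proof of Theorem \ref{thm:2}}
Write $(Z',R')$ for the data of the first $M-1\ge3$ nuclei, and put $\zeta=Z_M$ and $y=R_M$. By Theorem \ref{thm:1} and Fubini's theorem, $h'=h(Z',R')$ has simple eigenvalues for almost every $(Z',R')$. Fix such a pair, and let $\psi_1,\psi_2,\dots$ be real unit eigenfunctions of $h'$, in order of increasing eigenvalue.

\emph{(1) Choice of $y$.} The functions $\psi_k^2$ are linearly independent. Otherwise some $\psi_k^2$ is bounded by a multiple of $\psi_1^2+\dots+\psi_{k-1}^2$. This contradicts \eqref{eq:decay}, because the eigenvalues are distinct.

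Put $\Phi_k=\psi_k^2*|x|^{-1}$, so that $\Delta\Phi_k=-4\pi\psi_k^2$. Each nontrivial finite linear combination of the $\Phi_k$ is then real-analytic away from the nuclei and not identically zero. So its zero set is null. Hence, for almost every $y$, the numbers $\Phi_1(y),\Phi_2(y),\dots$ are linearly independent over $\mathbb{Q}$. Fix such a $y$.

\emph{(2) Branches stay below the continuum.} We apply \S\ref{sec:2} to $P_\zeta=h'-\zeta|x-y|^{-1}$ with $\Sigma=0$. Let $U$ be the potential of all $M$ nuclei. There is $C$, independent of $\zeta\ge0$, such that
\[
|x-y|^{-1}\le|x-y|^{-2}+CU(x).
\]
By \eqref{eq:hardy}, \eqref{eq:virial} and Lemma \ref{lem:threshold}, every branch satisfies
\[
|\lambda'|=\int\frac{|\psi|^2}{|x-y|}\,dx\le C'|\lambda|
\]
uniformly for $\zeta\ge0$ in a bounded set. By Lemma \ref{lem:systems}(1), every system of branches defined near some $\zeta_0>0$ extends to a neighborhood of $[0,\zeta_0]$.

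\emph{(3) Conclusion.} Suppose the eigenvalues of $P_\zeta$ are rationally dependent for uncountably many $\zeta>0$. There are countably many possible relations, so one of them holds uncountably often. Lemma \ref{lem:systems}(2) and step (2) then give a system of branches near $\zeta=0$ with $\sum_ic_i\lambda_i\equiv0$, for some nonzero $c\in\mathbb{Q}^p$.

Since $h'$ has simple eigenvalues, the numbers $\lambda_i(0)$ belong to eigenfunctions $\psi_{k_i}$ with distinct indices $k_i$. Moreover $\lambda_i'(0)=-\Phi_{k_i}(y)$. Hence $\sum_ic_i\Phi_{k_i}(y)=0$, contrary to the choice of $y$.

The set of $(Z,R)$ with rationally dependent eigenvalues is an $F_\sigma$. We have shown that almost every line in the $\zeta$ direction meets it in a countable set. So it is null, and its complement is a dense $G_\delta$. \qed

\subsection{Proof of Theorem \ref{thm:3}}\label{sec:4.3}
Fix $(Z,R)$ satisfying the conclusion of Theorem \ref{thm:2}, and let $\psi_k$ be real unit eigenfunctions of $h=h(Z,R)$. Put
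\[
P_\alpha=h\otimes1+1\otimes h+\alpha W,\qquad W=|x_1-x_2|^{-1}.
\]
By the HVZ theorem \cite[Theorem XIII.17]{RS}, the essential spectrum of $P_\alpha$ is $[e_1,\infty)$ for every $\alpha\ge0$. We apply \S\ref{sec:2} with $\Sigma=e_1$.

\emph{(1) Branches stay below the continuum.} Every branch is nondecreasing for $\alpha\ge0$, because $W\ge0$. By Lemma \ref{lem:systems}(1), every system of branches defined near some $\alpha_0>0$ extends to a neighborhood of $[0,\alpha_0]$.

\emph{(2) Splitting at $\alpha=0$.} The eigenvalues of $P_0$ below $e_1$ are sums $e_i+e_j$. By rational independence, the sum determines $\{i,j\}$. If $i=j$, the eigenvalue is simple. If $i\ne j$, its eigenspace is spanned by $\psi_i\otimes\psi_j\pm\psi_j\otimes\psi_i$. These two vectors diagonalize the compression of $W$, and the two eigenvalues differ by
\[
2\iint\frac{(\psi_i\psi_j)(x_1)\,(\psi_i\psi_j)(x_2)}{|x_1-x_2|}\,dx_1\,dx_2 .
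\]
This number is positive, since the Coulomb kernel is positive definite and $\psi_i\psi_j\not\equiv0$ by analyticity. So no system near $\alpha=0$ has two identical branches.

By step (1) and Lemma \ref{lem:systems}(2), the eigenvalues of $P_\alpha$ below $e_1$ are simple for all but countably many $\alpha>0$.

\emph{(3) Scaling.} Let $\mathcal B$ be the set of $(Z,R,\alpha)$, with $\alpha>0$, for which $P_\alpha$ has a multiple eigenvalue below $e_1$. It is an $F_\sigma$, by continuity of the min-max values. By step (2) and Fubini's theorem it is null, so its slice $\mathcal B_\alpha$ is null for some $\alpha>0$.

The operator $P_\alpha$ is unitarily equivalent to $\alpha^2H(Z/\alpha,\alpha R)$. Hence $\mathcal B_1$ is the image of $\mathcal B_\alpha$ under an invertible linear map. It is therefore a null $F_\sigma$ set, which proves the theorem. \qed

\appendix
\section{Spectral Theory of the Asymmetric Top}\label{app}

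In this appendix we prove Lemma \ref{lem:top}. For $l\ge1$, let $a_{l,0}(t)\le\dots\le a_{l,2l}(t)$ be the eigenvalues of $A_l(t)$. They are continuous and positively homogeneous of degree one. Since $L_1^2+L_2^2+L_3^2=J$, they do not change when a constant is added to all the $t_i$. Let $\cC=\{t_1>t_2>t_3\}$. On $\cC$ we have
\begin{equation}\label{eq:hom}
a_{l,j}(t)=(t_1-t_3)\,a_{l,j}(1,\eta,0).
\end{equation}

\begin{lemma}\label{lem:A1}
For $t\in\cC$, the eigenvalues of $A_l(t)$ are simple. Hence they are real-analytic on $\cC$.
\end{lemma}

\begin{proof}
Let $\rho_i$ be the half turn about the $i$-th axis. These operators commute with each other and with $A_l(t)$, and $\rho_1\rho_2\rho_3=1$. With $L_\pm=L_2\pm iL_3$,
\[
\sum_it_iL_i^2=t_1L_1^2+\frac{t_2+t_3}2(J-L_1^2)+\frac{t_2-t_3}4(L_+^2+L_-^2).
\]
Each eigenspace of $\rho_1$ is spanned by the eigenvectors of $L_1$ whose eigenvalues have a given parity. In this basis, $A_l(t)$ is tridiagonal with nonzero off-diagonal entries. So it has simple spectrum on each eigenspace of $\rho_1$. The same holds for $\rho_2$ and $\rho_3$.

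A multiple eigenvalue would have two independent eigenvectors that are also joint eigenvectors of the $\rho_i$. Their two triples of signs both have product $1$, so they agree in some position $i$. The two vectors then lie in the same eigenspace of $\rho_i$, a contradiction.
\end{proof}

To the index $j\in\{0,\dots,2l\}$ we attach the integers
\[
m=\lceil j/2\rceil,\qquad k=l-\lfloor j/2\rfloor .
\]
The operators $A_l(1,0,0)$ and $A_l(1,1,0)$ equal $\frac{\gamma_l}J(3L_1^2-J)$ and $\frac{\gamma_l}J(J-3L_3^2)$. Therefore
\begin{equation}\label{eq:ends}
a_{l,j}(1,0,0)=\frac{\gamma_l}J(3m^2-J),\qquad a_{l,j}(1,1,0)=\frac{\gamma_l}J(J-3k^2).
\end{equation}
The next lemma describes the analytic continuation through these two walls of $\cC$.

\begin{lemma}\label{lem:A2}
Let $t(\tau)=(1,\tau,-\tau)$. The function $a_{l,j}(t(\tau))$ of small $\tau>0$ extends to an analytic function $f$ near $\tau=0$, and $f(-\tau)=a_{l,j^*}(t(\tau))$ for small $\tau>0$. Here $j^*=j$ if $m$ is even, and $|j^*-j|=1$ if $m$ is odd. The same holds for $t(\tau)=(\tau,-\tau,-1)$, with $k$ in place of $m$.
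\end{lemma}

\begin{proof}
Let $\varphi$ be the azimuth about the first axis. The eigenspace of $A_l(1,0,0)$ labeled by $m$ is spanned by a harmonic $Y^c$ proportional to $\cos m\varphi$ and, if $m\ge1$, a harmonic $Y^s$ proportional to $\sin m\varphi$. The reflection $\varphi\mapsto-\varphi$ commutes with $A_l(t(\tau))$, and at $\tau=0$ the spectrum is simple in each of its two parity sectors. So $Y^c$ and $Y^s$ continue to analytic eigenvectors, with analytic eigenvalues $f^c(\tau)$ and $f^s(\tau)$.

For small $\tau>0$, these are the eigenvalues $a_{l,j}(t(\tau))$ with $\lceil j/2\rceil=m$. They are distinct by Lemma \ref{lem:A1}.

The quarter turn about the first axis conjugates $A_l(t(\tau))$ to $A_l(t(-\tau))$. Up to sign, it fixes $Y^c$ and $Y^s$ if $m$ is even, and exchanges them if $m$ is odd. In the first case $f^c$ and $f^s$ are even functions. In the second case $f^c(-\tau)=f^s(\tau)$. This proves the first claim. The second is proved in the same way, using the third axis.
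\end{proof}

\begin{proposition}\label{prop:distinct}
If $1\le l<l'$, then no $a_{l,j}$ coincides with any $a_{l',j'}$ identically on $\cC$.
\end{proposition}

\begin{proof}
Suppose $a_{l,j}=a_{l',j'}$ on $\cC$. We mark with a prime all quantities attached to $(l',j')$.

\emph{(1) Two invariants.} Put $\sigma=(-1)^j$, $p=m+k$ and $q=m-k$. Then $p=l$ if $\sigma=1$, and $p=l+1$ if $\sigma=-1$. In both cases $J=p(p+\sigma)$. Set
\[
N(p,\sigma)=(p+\sigma)(2p+3\sigma)(4p^2-1),\qquad u=\frac p{N(p,\sigma)},\qquad v=v(p,\sigma)=\frac{p+4\sigma}{N(p,\sigma)},
\]
so that $\gamma_l/J=1/(pN(p,\sigma))$. Let $x$ and $y$ be the two values in \eqref{eq:ends}. A direct computation gives
\[
X:=\frac{x+y}3=\frac q{N(p,\sigma)},\qquad 2(y-x)=v-\frac{3X^2}u .
\]
By continuity, $x=x'$ and $y=y'$. Hence
\begin{equation}\label{eq:inv}
X=X',\qquad v-v'=3X^2\Big(\frac1u-\frac1{u'}\Big).
\end{equation}

\emph{(2) Monotonicity.} In terms of $l$ and the sign of $\sigma$, the values of $u$ and $v$ are
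\[
u_l^+=\frac l{l+1}\gamma_l,\qquad u_l^-=\frac{l+1}l\gamma_l,\qquad v_l^+=\frac{l+4}{l+1}\gamma_l,\qquad v_l^-=\frac{l-3}l\gamma_l .
\]
We have $u_l^+<u_l^-$ and $v_l^-<v_l^+$, and both $u_l^-$ and $v_l^+$ are strictly decreasing in $l$. Also $u_{l+1}^-<u_l^+$, since this is equivalent to $(l+2)(2l-1)<l(2l+5)$. Thus $u'<u$, and \eqref{eq:inv} gives
\begin{equation}\label{eq:vv}
v\le v',\qquad\text{with equality if }X=0 .
\end{equation}
If $j$ were even, we would have $v=v_l^+>v_{l'}^+\ge v'$. So in any identity $a_{l,j}=a_{l',j'}$ with $l<l'$, the index $j$ is odd.

\emph{(3) Parity.} Continue the identity through either wall, using Lemma \ref{lem:A2}. We obtain $a_{l,j^*}=a_{l',(j')^*}$ along a curve on which $\eta$ is not constant. By \eqref{eq:hom} and analyticity, this holds on all of $\cC$.

By step (2), $j^*$ is odd, so $j^*=j$. Lemma \ref{lem:A1} then forces $(j')^*=j'$. Applying this at both walls, we find that $m,k,m',k'$ are all even. Since $j$ is odd, $\sigma=-1$ and $m,k\ge1$. Thus $p$, $p'$ and $q'$ are even, and $4\le p=l+1\le l'\le p'$.

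\emph{(4) The remaining cases.} We need two inequalities. The first is
\begin{equation}\label{eq:i1}
v(p,-1)<v(p,1)\qquad(p\ge2),
\end{equation}
which follows from $(p+4)(p-1)(2p-3)-(p-4)(p+1)(2p+3)=6p^2+24$. The second is
\begin{equation}\label{eq:i2}
v(p+2,1)<v(p,-1)\qquad(p\ge6).
\end{equation}
It follows from
\[
(p-4)N(p+2,1)-(p+6)N(p,-1)=6\,(4p^4+16p^3-137p^2-306p-207),
\]
where the right side is positive because $4p^4+16p^3\ge240p^2$ for $p\ge6$.

\emph{Case $p=4$.} Then $m=k=2$ and $l=3$, so $X=0$ and $v=0$. By \eqref{eq:vv}, $v'=0$. This forces $p'=4$ and $\sigma'=-1$, that is $l'=3$, a contradiction.

\emph{Case $p\ge6$ and $p'\ge p+2$.} By \eqref{eq:i1}, the monotonicity of $v(p,1)=v_p^+$, and \eqref{eq:i2},
\[
v'\le v(p',1)\le v(p+2,1)<v .
\]
This contradicts \eqref{eq:vv}.

\emph{Case $p\ge6$ and $p'=p$.} Then $\sigma'=1$, and $X=X'$ reads $qa=q'b$, where
\[
a=(p+1)(2p+3)=2p^2+5p+3,\qquad b=(p-1)(2p-3)=a-10p .
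\]
Let $g=\gcd(a,b)$. As $a$ is odd, $g$ divides $5p$. As $a\equiv3\pmod p$, $\gcd(g,p)$ divides $3$. Hence $g$ divides $15$.

The odd number $a/g$ divides the even number $q'$. If $q'\ne0$, then $|q'|\ge2a/15>p$, since $2a-15p=4p^2-5p+6>0$. But $|q'|\le p'=p$. So $q'=0$ and $X=0$. Now \eqref{eq:vv} gives $v(p,-1)=v(p,1)$, which contradicts \eqref{eq:i1}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:top}]
Each $A_l(t)$ has simple spectrum, by Lemma \ref{lem:A1}. For $l\ge1$ we have $0\le L_i^2\le J$ and $t_i\ge0$, so
\[
\|A_l(t)\|\le2\gamma_l(t_1+t_2+t_3)\le\tfrac2{15}(t_1+t_2+t_3)<A_0(t).
\]
It remains to compare $A_l$ and $A_{l'}$ for $1\le l<l'$. The resultant of the characteristic polynomials of $A_l(1,\eta,0)$ and $A_{l'}(1,\eta,0)$ is a polynomial in $\eta$. Its coefficients are rational, because each $L_i^2$ preserves the harmonic polynomials with rational coefficients.

For $0<\eta<1$, this resultant equals, up to sign, the product of the analytic functions $a_{l,j}(1,\eta,0)-a_{l',j'}(1,\eta,0)$. None of them vanishes identically, by Proposition \ref{prop:distinct} and \eqref{eq:hom}. So the resultant is a nonzero rational polynomial, and it has no transcendental root. By \eqref{eq:hom}, $A_l(t)$ and $A_{l'}(t)$ have no common eigenvalue.
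\end{proof}

\end{document}
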